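\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Level set inequalities and the mean curvature equation]{Sobolev inequalities on level sets and applications to stable solutions of the prescribed mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two Sobolev-type inequalities involving the mean curvature of the level sets of a function, and apply them to stable solutions of $-\dv(\nabla u/\sqrt{1+|\nabla u|^2})=f(u)$. In contrast with the Laplacian, this operator has no critical dimension for boundedness. For every $C^1$ nonlinearity and every $n\ge2$, the area of the graph controls, in the interior, both the oscillation of $u$ and the optimal Morrey norm of $\nabla u$. If $f\ge0$, solutions of the Dirichlet problem are bounded in terms only of the dimension, the perimeter of the domain, and their Morse index. For entire solutions there is a critical dimension: if $f\ge0$ and $n\le10$, every stable solution which is bounded below is constant, and this fails for $n\ge11$.
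\end{abstract}

\maketitle

\section{Introduction}

This article has two parts. The first one concerns inequalities valid for an arbitrary function $u\in C^2(\Omega)$, where $\Omega\subset\R^n$ is open and $n\ge2$. At points where $\nabla u\neq0$, let
$$
\nu=\frac{\nabla u}{|\nabla u|},\qquad H=\dv\nu,\qquad \nabla_T=\nabla-\nu\,\partial_\nu
$$
be the normal, the (unnormalized) mean curvature, and the tangential gradient of the level sets of $u$. We show that
$$
\int\psi|\nabla u|\,dx\le C(n)\Big(\int|\nabla\chi|\,dx\Big)^{\frac1{n-1}}\int\big(|\nabla_T\psi|+|H|\psi\big)|\nabla u|\,dx
$$
for compactly supported Lipschitz functions $\psi\ge0$ and $\chi$ such that $\psi$ vanishes at the critical points of $u$ and $\chi\ge1$ on $\{\psi>0\}$.

In the second part we use this inequality, and a companion one, to study
\begin{equation}\label{eq}
-\dv\bigg(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\bigg)=f(u)\qquad\text{in }\Omega,
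\end{equation}
where $f\in C^1(\R)$. The equation says that the mean curvature of the graph of $u$ is a given function of the height, as happens for capillary surfaces and pendent drops. A solution $u\in C^2(\Omega)$ is \emph{stable} in an open set $U\subset\Omega$ if
\begin{equation}\label{stable}
\int\bigg\{\frac{|\nabla\xi|^2}{(1+|\nabla u|^2)^{1/2}}-\frac{(\nabla u\cdot\nabla\xi)^2}{(1+|\nabla u|^2)^{3/2}}-f'(u)\xi^2\bigg\}dx\ge0
\end{equation}
for all $\xi\in C^1_c(U)$, and hence for all Lipschitz $\xi$ with compact support in $U$. Its \emph{Morse index} is the maximal dimension of a subspace of $C^1_c(\Omega)$ on which this quadratic form is negative definite.

For $-\Delta u=f(u)$, two basic questions on stable solutions with a general nonlinearity now have complete answers. Such solutions are locally bounded exactly up to dimension $9$ \cite{CFRS,HZZ}. When $f\ge0$, those which are entire and bounded below are constant exactly up to dimension $10$ \cite{DF}. For \eqref{eq} only partial answers to the two questions were available; we recall them in section~\ref{sec:main}. Here we answer both. \emph{Boundedness holds in every dimension and for every $f$, while the Liouville property for $f\ge0$ holds exactly up to dimension $10$.}

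The method comes from Cabr\'e and Sanch\'on \cite{CS}, who built on \cite{C}. They applied the Michael--Simon and Allard inequality to each level set of a function and integrated over the levels. The resulting Sobolev inequalities have $|H||\nabla u|$ in place of the second derivatives, and stability controls this quantity whatever the nonlinearity is. For the Laplacian, this strategy gives boundedness only for $n\le4$. It goes much further for \eqref{eq} because the form \eqref{stable} degenerates in the direction of $\nabla u$: a cut-off depending on $u$ costs no more than one depending on $x$.

\section{Main results}\label{sec:main}

Throughout the paper $n\ge2$ and, unless stated otherwise, $C$ denotes a constant depending only on $n$. Integrals involving $\nu$, $H$, or $\nabla_T$ are taken over $\{\nabla u\ne0\}$.

\subsection{Geometric-type inequalities}

\begin{theorem}\label{T:sob}
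Let $u\in C^2(\Omega)$. Let $\psi\ge0$ be a Lipschitz function with compact support in $\Omega$ which vanishes on $\{\nabla u=0\}$, and set
$$
I_u(\psi):=\int\big(|\nabla_T\psi|+|H|\psi\big)|\nabla u|\,dx.
$$
\begin{enumerate}
\item[$(a)$] We have
$$
\int\psi^{\frac n{n-1}}|\nabla u|\,dx\le C\Big(\esssup_{t\in\R}\int_{\{u=t\}}\psi\,d\sigma\Big)^{\frac1{n-1}}I_u(\psi).
$$
\item[$(b)$] If $\chi$ is a Lipschitz function with compact support in $\R^n$ and $\chi\ge1$ on $\{\psi>0\}$, then
$$
\int\psi|\nabla u|\,dx\le C\Big(\int|\nabla\chi|\,dx\Big)^{\frac1{n-1}}I_u(\psi).
$$
\end{enumerate}
\end{theorem}

\begin{remark}[{\it Relation with known inequalities}]
Part $(a)$ is obtained by the slicing argument of \cite{CS}. It is useful when the weighted area of all level sets is under control, which for \eqref{eq} happens if $f\ge0$. Part $(b)$ only requires a hypersurface of small area enclosing the support of $\psi$, and the level sets inside may have any number of sheets. This allows us to treat nonlinearities which change sign. The proof of $(b)$ combines Gustin's boxing inequality \cite{G} with the covering argument behind the Michael--Simon inequality \cite[\S18]{S}. Menne and Scharrer \cite{MeS} had already extended that argument to diffuse surfaces.
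\end{remark}

\subsection{Application to the regularity of stable solutions}
We denote by $\A(E):=\int_E\sqrt{1+|\nabla u|^2}\,dx$ the area of the graph of $u$ over $E$. The following interior estimates are our main result.

\begin{theorem}\label{T:int}
Let $f$ be any $C^1$ function, $n\ge2$, and $u\in C^2(B_1)$ a stable solution of \eqref{eq} in $B_1$ with $\A(B_1)<\infty$. Then
\begin{equation}\label{osc}
\osc_{B_{1/2}}u\le C\A(B_1)
\end{equation}
and
\begin{equation}\label{morrey}
\int_{B_r(y)}|\nabla u|\,dx\le C\A(B_1)\,r^{n-1}\qquad\text{for all }y\in B_{1/2},\ 0<r<1/2.
\end{equation}
Moreover, $f$ has a primitive $F$ such that
\begin{equation}\label{Fq}
\|F(u)\|_{L^q(B_{1/2})}\le C(n,q)\A(B_1)\qquad\text{for all }1\le q<\infty.
\end{equation}
\end{theorem}

For the Dirichlet problem we need neither convexity of the domain nor information near the boundary. In addition, stability can be relaxed to a bound on the index.

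\begin{theorem}\label{T:dir}
Let $f$ be any $C^1$ function and $\Omega\subset\R^n$ any smooth bounded domain, with $n\ge2$. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be a solution of \eqref{eq} which vanishes on $\partial\Omega$ and has Morse index at most $k$. Then
$$
\|u\|_{L^\infty(\Omega)}\le C(k+1)\A(\Omega)^{1/n}.
$$
If $f\ge0$, then
\begin{equation}\label{universal}
\|u\|_{L^\infty(\Omega)}\le C(k+1)|\partial\Omega|^{1/(n-1)}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{universal} involves neither $f$ nor any norm of $u$. In particular, for the Gelfand-type problem with right-hand side $\lambda f(u)\ge0$, every pointwise limit of classical stable solutions is bounded, in all dimensions.

Let us describe what was known. Mellet and Vovelle \cite{MV} studied right-hand sides of the form $h(x)+\lambda u^p$ and proved that the extremal solution is bounded in every dimension. (We do not treat dependence on $x$.) For general $f$, Xu \cite{X1} recently obtained interior Morrey estimates for $\nabla u$. They have the power $n-1$ of \eqref{morrey} when $n\le5$, and a smaller power when $n\ge6$. Even the power $n-1$ yields only a BMO bound for $u$. To our knowledge, \eqref{morrey} is new for $n\ge6$, and no $L^\infty$ estimate valid for all $f$ and all $n$ was known. Nothing similar holds for the $p$-Laplacian with $p>1$, which has unbounded stable solutions for $n\ge p+4p/(p-1)$; see \cite{CMS}.

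\begin{remark}[{\it Optimality}]\label{R:opt}
The function $u=\arctan(x_1/\delta)$ solves \eqref{eq} in $B_1$ for some smooth $f$ depending on $\delta$. It is stable, since $\partial_1u$ is a positive solution of the linearized equation. As $\delta\downarrow0$, the area $\A(B_1)$ stays bounded and $u$ tends to a step function. Hence \eqref{osc} cannot be improved to any modulus of continuity, and the power in \eqref{morrey} is the best possible.
\end{remark}

\begin{remark}[{\it Why level sets}]
If $f'\ge0$, stability bounds the second fundamental form of the graph in $L^2$. One can then obtain height estimates from the Michael--Simon inequality on the graph itself. For general $f$ there is no such bound, as the graphs in Remark~\ref{R:opt} develop corners. Only the curvature of the level sets remains under control.
\end{remark}

\subsection{Application to entire solutions}
Set $\gamma_n:=\frac n2-\sqrt{n-1}-2$. Note that $\gamma_{10}=0$ and that $\gamma_n>0$ for $n\ge11$.

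\begin{theorem}\label{T:liou}
Let $f\ge0$ be a $C^1$ function and $u\in C^2(\R^n)$ a stable solution of \eqref{eq} in $\R^n$. Then $u$ is constant in each of the following cases:
\begin{enumerate}
\item[$(a)$] $n\le10$ and $\displaystyle\liminf_{|x|\to\infty}u(x)/\log|x|\ge0$; in particular, if $n\le10$ and $u$ is bounded below.
\item[$(b)$] $n\ge11$, $u\ge0$, and $\displaystyle\liminf_{|x|\to\infty}|x|^{\gamma_n}u(x)=0$.
\end{enumerate}
This is sharp. For each $n\ge10$ there is a stable entire solution, with some nonnegative $f\in C^1(\R)$, which is asymptotic to a positive multiple of $-\log|x|$ if $n=10$, and which is positive, bounded, and asymptotic to a positive multiple of $|x|^{-\gamma_n}$ if $n\ge11$.
\end{theorem}

Liouville theorems for \eqref{eq} were proved by Farina and Navarro \cite{FN} for radial stable solutions. The nonradial problem has been treated by Xu under decay assumptions on the gradient \cite{X1}, and for Lane--Emden nonlinearities \cite{X2}. Theorem~\ref{T:liou} requires no symmetry, no bound on $\nabla u$ or on $u$ from above, and only a sign condition on $f$. It is the counterpart of the results for the Laplacian of Dupaigne and Farina \cite{DF} and of Peng, Zhang, and Zhou \cite{PZZ}.

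\subsection{Plan of the paper}
Theorem~\ref{T:sob} is proved in section~\ref{sec:sob}. In section~\ref{sec:stable} we combine it with stability to obtain Theorems~\ref{T:int} and~\ref{T:dir}. Section~\ref{sec:entire} contains the proof of Theorem~\ref{T:liou}.

\section{Geometric-type inequalities. Proof of Theorem~\ref{T:sob}}\label{sec:sob}

Set $d=n-1$. Replacing $\psi$ by $(\psi-\delta)_+$ does not increase $I_u(\psi)$. By monotone convergence as $\delta\downarrow0$, we may thus assume that $\psi$ has compact support in $\{\nabla u\ne0\}$. In this open set, all level sets of $u$ are $C^2$ hypersurfaces.

\begin{proof}[Proof of Theorem~\ref{T:sob} $(a)$]
The inequality of Michael and Simon \cite{MS} and Allard \cite{A} states that, for a $C^2$ hypersurface $\Sigma\subset\R^n$ and a Lipschitz function $\psi\ge0$ with compact support in $\Sigma$,
$$
\|\psi\|_{L^{d/(d-1)}(\Sigma)}\le C\int_\Sigma\big(|\nabla_T\psi|+|H|\psi\big)\,d\sigma .
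$$
For $d=1$ the norm is that of $L^\infty$, and the inequality holds because closed curves have total curvature at least $2\pi$. By H\"older's inequality,
$$
\int_\Sigma\psi^{1+\frac1d}\,d\sigma\le C\Big(\int_\Sigma\psi\,d\sigma\Big)^{\frac1d}\int_\Sigma\big(|\nabla_T\psi|+|H|\psi\big)\,d\sigma .
$$
We apply this on $\{u=t\}\cap\{\nabla u\neq0\}$, integrate in $t$, and use the coarea formula.
\end{proof}

For part $(b)$ we treat all level sets at once. Since $|\nabla u|\,\partial_\nu\nu=\nabla_T|\nabla u|$, we have
\begin{equation}\label{firstvar}
\dv\big(\psi|\nabla u|(I-\nu\otimes\nu)\big)=\big(\nabla_T\psi-H\psi\,\nu\big)|\nabla u|.
\end{equation}
For a vector field $X$ we write $\dv_TX=\dv X-\nu\cdot\partial_\nu X$. For $r>0$, the field $X_r(x)=x\max\{|x|,r\}^{-d}$ satisfies
\begin{equation}\label{Xr}
\dv_TX_r=d\,r^{-d}\ \text{ in }B_r,\qquad \dv_TX_r=d\,\frac{(x\cdot\nu)^2}{|x|^{d+2}}\ge0\ \text{ outside }B_r,
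\end{equation}
whatever the unit vector $\nu$ is.

\begin{proof}[Proof of Theorem~\ref{T:sob} $(b)$]
Consider the measures
$$
\mu=\psi|\nabla u|\,dx,\qquad \beta=\big(|\nabla_T\psi|+|H|\psi\big)|\nabla u|\,dx .
$$
Let $M=\mu(\R^n)$, which we may assume positive, and $\theta(y,r)=r^{-d}\mu(B_r(y))$.

\emph{Step 1.} We claim that
\begin{equation}\label{mono}
\theta(y,r)\le\theta(y,R)+\int_r^Rt^{-d}\beta(B_t(y))\,dt\qquad\text{for }0<r<R.
\end{equation}
Take $y=0$ and $X=X_r-X_R$. This field vanishes outside $B_R$. Inside $B_R$, by \eqref{Xr},
$$
\dv_TX\ge d\,r^{-d}\mathbf 1_{B_r}-d\,R^{-d},\qquad |X(x)|\le d\int_{\max\{|x|,r\}}^Rt^{-d}\,dt .
$$
By \eqref{firstvar}, $\int\dv_TX\,d\mu\le\int|X|\,d\beta$. Fubini's theorem gives \eqref{mono}.

\emph{Step 2.} The boxing inequality \cite{G}, together with the coarea formula, provides a covering of the compact set $\{\chi\ge1\}$ by balls $B_{r_i}(x_i)$ with
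$$
\sum_ir_i^d\le g:=C\int|\nabla\chi|\,dx .
$$
Let $E$ be the union of those balls for which $\mu(B_{r_i}(x_i))\ge Mr_i^d/(2g)$. The other balls carry mass at most $M/2$, and thus $\mu(E)\ge M/2$.

Set $R=(2^{d+2}g)^{1/d}$ and fix $y\in E$. Since $\mu$ has a bounded density and finite mass, $\Theta:=\sup_{r>0}\theta(y,r)$ is finite. If $y$ lies in the selected ball $B_{r_i}(x_i)$, then $\Theta\ge\theta(y,2r_i)\ge2^{-d-1}M/g$. Hence $\theta(y,r)\le MR^{-d}\le\Theta/2$ for all $r\ge R$. Taking the supremum over $r<R$ in \eqref{mono}, we get
$$
\frac\Theta2\le\int_0^Rt^{-d}\beta(B_t(y))\,dt .
$$
Therefore there is $t=t_y\in(0,R)$ such that
$$
\beta(B_t(y))\ge\frac{\Theta\,t^d}{2R}\ge\frac{\mu(B_{5t}(y))}{2\cdot5^dR}.
$$
By Vitali's lemma, there is a countable disjoint family of balls $B_{t_y}(y)$ whose fivefold enlargements cover $E$. Adding up, $M/2\le2\cdot5^dR\,\beta(\R^n)$. This is the desired inequality.
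\end{proof}

\section{Stable solutions. Proof of Theorems~\ref{T:int} and~\ref{T:dir}}\label{sec:stable}

From now on we use the notation
$$
w=|\nabla u|,\qquad c=\frac1{\sqrt{1+w^2}},\qquad s=cw,\qquad m=sw=\frac1c-c .
$$
Thus $c^2+s^2=1$ and $mc=s^2$. Also $w\le\sqrt{1+w^2}\le m+1$. For $e\in\R^n$ let $|e|_*^2=|e|^2-c^2(e\cdot\nabla u)^2$, and let $\langle\cdot,\cdot\rangle_*$ be the associated scalar product. We have
$$
|e|_*^2=|e-(e\cdot\nu)\nu|^2+c^2(e\cdot\nu)^2,\qquad |\nabla u|_*=s\le1 .
$$
Equation \eqref{eq} reads $-\dv(c\nabla u)=f(u)$, and \eqref{stable} reads $Q(\xi,\xi)\ge0$, where
$$
Q(\xi,\zeta)=\int\big\{c\,\langle\nabla\xi,\nabla\zeta\rangle_*-f'(u)\xi\zeta\big\}\,dx .
$$
Differentiating the equation, we find that $Q(u_k,\xi)=0$ for $u_k=\partial_ku$ and every Lipschitz $\xi$ with compact support. Finally, on $\{w>0\}$ we set
$$
b=\partial_\nu\nu=\frac{\nabla_Tw}w,\qquad \K=\big(H^2+c^2|b|^2\big)^{1/2},
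$$
and we note that $\nabla_Ts=c^2s\,b$.

Inequality \eqref{SZ} below is the geometric form of stability of Sternberg and Zumbrun \cite{SZ}, which was extended to quasilinear equations in \cite{FSV}. We include its short proof.

\begin{lemma}\label{L:SZ}
Let $u$ be a solution of \eqref{eq} which is stable in $U$, and let $\phi$ be a Lipschitz function with compact support in $U$. Then
\begin{equation}\label{SZ}
\int m\K^2\phi^2\,dx\le(n-1)\int m|\nabla\phi|_*^2\,dx
\end{equation}
and
\begin{equation}\label{Ibound}
I_u(s\phi^2)\le C\Big(\int m\phi^2\,dx\Big)^{1/2}\Big(\int m|\nabla\phi|_*^2\,dx\Big)^{1/2}.
\end{equation}
If $\chi$ is a Lipschitz function with compact support and $\chi\ge1$ on $\{\phi\ne0\}$, then
\begin{equation}\label{key}
\int m\phi^2\,dx\le C\Big(\int|\nabla\chi|\,dx\Big)^{\frac2{n-1}}\int m|\nabla\phi|_*^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_ku_k\nabla u_k=w\nabla w$, we have
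\begin{align*}
0&\le Q(w\phi,w\phi)-\sum_kQ(u_k,u_k\phi^2)\\
&=\int c\Big\{w^2|\nabla\phi|_*^2-\Big(\sum_k|\nabla u_k|_*^2-|\nabla w|_*^2\Big)\phi^2\Big\}\,dx .
\end{align*}
The expression in parentheses is nonnegative a.e.\ on $\{w=0\}$. On $\{w>0\}$ it equals $w^2\sum_k|\nabla\nu_k|_*^2=w^2(|A|^2+c^2|b|^2)$, where $A$ is the second fundamental form of the level set. Since $H^2\le(n-1)|A|^2$, we obtain \eqref{SZ}.

The integrand of $I_u(s\phi^2)$ is at most $m\{(c^2|b|+|H|)\phi^2+2|\phi||\nabla_T\phi|\}$. Hence \eqref{Ibound} follows from \eqref{SZ} and the Cauchy--Schwarz inequality. Theorem~\ref{T:sob}~$(b)$ with $\psi=s\phi^2$, together with \eqref{Ibound}, gives \eqref{key}.
\end{proof}

\subsection{The $L^\infty$ estimates}
They all follow from a lower bound for the area of a stable graph, in which the nonlinearity does not appear.

\begin{proposition}\label{P:density}
There exists $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $u\in C^2(\Omega)$ solve \eqref{eq}, $x_0\in\Omega$, and $\rho>0$. Assume that the open set
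$$
S_\rho(x_0):=\{x\in\Omega:\ |x-x_0|<\rho,\ |u(x)-u(x_0)|<\rho\}
$$
has compact closure in $\Omega$, and that $u$ is stable in it. Then $\A(S_\rho(x_0))\ge\varepsilon_0\rho^n$.
\end{proposition}

\begin{proof}
The function $(u(x_0+\rho x)-u(x_0))/\rho$ is a stable solution of an equation of the same type. Thus we may assume $x_0=0$, $u(0)=0$, and $\rho=1$. Let $\ell=\max\{|x|,|u|\}$, so that $S_r:=S_r(0)=\{\ell<r\}$. Almost everywhere we have
$$
|\nabla\ell|\le\sqrt{1+w^2},\qquad|\nabla\ell|_*\le1 .
$$
Let $Z(r)=\A(S_r)$, and suppose that $Z(1)\le1$. Given $0<r<r+2\delta<1$, take
$$
\phi=\min\Big\{1,\frac{(r+\delta-\ell)_+}\delta\Big\},\qquad\chi=\min\Big\{1,\frac{(r+2\delta-\ell)_+}\delta\Big\}.
$$
Both functions have compact support in $S_1$, and $\chi=1$ on $\{\phi\neq0\}$. Writing $Z'=Z(r+2\delta)$, we have $\int|\nabla\chi|\,dx\le Z'/\delta$ and $\int m|\nabla\phi|_*^2\,dx\le Z'/\delta^2$. By \eqref{key}, and by the Sobolev inequality applied to $\chi$,
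$$
Z(r)\le\int_{S_r}m\,dx+|S_r|\le C\Big(\frac{Z'}\delta\Big)^{\frac2{n-1}}\frac{Z'}{\delta^2}+C\Big(\frac{Z'}\delta\Big)^{\frac n{n-1}}\le C\delta^{-4}(Z')^{1+\frac1{n-1}}.
$$
Hence the numbers $Z_j=Z(\frac12+2^{-j-2})$ satisfy $Z_{j+1}\le C16^jZ_j^{1+1/(n-1)}$. If $Z(1)$ is less than a dimensional constant, it follows that $Z_j\to0$, and so $Z(1/2)=0$. This is impossible, because $S_{1/2}$ is a nonempty open set.
\end{proof}

\begin{proof}[Proof of \eqref{osc}]
The set $u(B_{1/2})$ is an interval. Thus there are $N\ge2\osc_{B_{1/2}}u$ points $x_j\in B_{1/2}$ such that the values $u(x_j)$ are at mutual distance at least $1/2$. The sets $S_{1/4}(x_j)\subset B_{3/4}$ are disjoint, and Proposition~\ref{P:density} gives $N\varepsilon_04^{-n}\le\A(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dir}]
Suppose that $\rho>0$ satisfies
\begin{equation}\label{slab}
\A(\{|u-t|<\rho\})<\varepsilon_0\rho^n\qquad\text{whenever }|t|\ge2\rho .
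\end{equation}
We claim that $|u|<2(k+1)\rho$. Otherwise there are points $x_1,\dots,x_{k+1}\in\Omega$ with $|u(x_j)|=2j\rho$. The sets $S_\rho(x_j)$ are disjoint. They have compact closure in $\Omega$, since $|u|>\rho$ on them. By \eqref{slab} and Proposition~\ref{P:density}, $u$ is unstable in each of these sets. Its index is then at least $k+1$, a contradiction.

The first estimate follows by choosing $\varepsilon_0\rho^n=2\A(\Omega)$.

Assume now $f\ge0$. Then $u\ge0$ by the maximum principle. Testing \eqref{eq} with $\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\delta-1\}_+$, using $s\le1$, and letting $\delta\downarrow0$, we get $\int_\Omega f(u)\,dx\le|\partial\Omega|$. Testing with $\min\{2\rho,(u-t+\rho)_+\}$, for $t\ge2\rho$, we deduce
$$
\A(\{|u-t|<\rho\})\le\int_{\{|u-t|<\rho\}}m\,dx+|\Omega|\le2\rho|\partial\Omega|+|\Omega| .
$$
By the isoperimetric inequality, \eqref{slab} holds with $\rho=C|\partial\Omega|^{1/(n-1)}$ for a large $C$.
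\end{proof}

\subsection{The Morrey estimate}
Let $F$ be a primitive of $f$. We use the classical function
$$
P:=F(u)-c,
$$
to which Payne and Philippin \cite{PP} applied the maximum principle. Here it will enter the test function in the stability condition.

The matrix $m(I-\nu\otimes\nu)=(\frac1c-c)I-c\nabla u\otimes\nabla u$ is of class $C^1$. By \eqref{eq}, $\dv(c\nabla u\otimes\nabla u)=-\nabla F(u)+\nabla(1/c)$. Therefore
\begin{equation}\label{stress}
\dv\big(m(I-\nu\otimes\nu)\big)=\nabla P .
\end{equation}
Comparing with \eqref{firstvar} for $\psi=s$, we find $\nabla P=m(c^2b-H\nu)$ on $\{w>0\}$. Also $\nabla P=0$ on $\{w=0\}$. Since $mc=s^2\le1$, we conclude that
\begin{equation}\label{gradP}
|\nabla P|\le m\K,\qquad|\nabla P|_*=s^2\K\le\K\qquad\text{on }\{w>0\}.
\end{equation}

\begin{proof}[Proof of \eqref{Fq} and \eqref{morrey}]
Write $\A=\A(B_1)\ge|B_1|$ and $\kappa=2/(n-1)\le2$. By \eqref{SZ},
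$$
\int_{B_{7/8}}m(1+\K^2)\,dx\le C\A .
$$
Choose $F$ so that $P$ has zero mean in $B_{7/8}$. By \eqref{gradP} and Poincar\'e's inequality,
\begin{equation}\label{PW11}
\|P\|_{W^{1,1}(B_{7/8})}\le C\A .
\end{equation}

\emph{Step 1.} Define
$$
Y(\tau,r)=\int_{B_r\cap\{|P|>\tau\}}m(1+\K^2)\,dx .
$$
We claim that, for $\tau\ge\A$ and $3/4\le r<r'\le13/16$,
\begin{equation}\label{gain}
Y(4\tau,r)\le C(n,r,r')\,(\A/\tau)^{\kappa}\,Y(\tau,r').
\end{equation}
In this step the constants may depend on $r$ and $r'$. Let $r_1=(r+r')/2$ and $\eta(t)=\min\{1,(t-1)_+\}$. Take cut-off functions $\zeta_0,\zeta_1,\zeta_2$ which equal $1$ in $B_r,B_{r_1},B_{r'}$ and are supported in $B_{r_1},B_{r'},B_{7/8}$, respectively.

We first apply \eqref{key} with $\phi=\zeta_1\eta(|P|/\tau)$ and $\chi=\zeta_2|P|/\tau$. By \eqref{PW11}, $\int|\nabla\chi|\,dx\le C\A/\tau$. By \eqref{gradP} and $\tau\ge|B_1|$, we have $\int m|\nabla\phi|_*^2\,dx\le CY(\tau,r')$. Hence
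$$
\int_{B_{r_1}\cap\{|P|>2\tau\}}m\,dx\le C(\A/\tau)^\kappa\,Y(\tau,r').
$$
Next, \eqref{SZ} with $\phi=\zeta_0\eta(|P|/(2\tau))$ and \eqref{gradP} give
$$
\int_{B_r\cap\{|P|>4\tau\}}m\K^2\,dx\le C\int_{B_{r_1}\cap\{|P|>2\tau\}}m\,dx+\frac C{\tau^2}\,Y(\tau,r').
$$
Since $\tau^{-2}\le C(\A/\tau)^\kappa$, the last two inequalities prove \eqref{gain}.

\emph{Step 2.} Fix $j\ge1$ and apply \eqref{gain} $j$ times, with equally spaced radii. We obtain
$$
Y(\tau,3/4)\le C(n,j)\,\A\,(\A/\tau)^{j\kappa}\qquad\text{for }\tau\ge4^j\A .
$$
If in addition $\tau\ge C\A$, then by \eqref{PW11} the function $(|P|-\tau)_+$ vanishes on half of $B_{3/4}$. Poincar\'e's inequality and \eqref{gradP} then yield
$$
\tau\,\big|B_{3/4}\cap\{|P|>2\tau\}\big|\le C\int_{B_{3/4}\cap\{|P|>\tau\}}|\nabla P|\,dx\le C\,Y(\tau,3/4).
$$
As $j$ is arbitrary, it follows that
\begin{equation}\label{Pq}
\|P\|_{L^q(B_{3/4})}\le C(n,q)\A\qquad\text{for all }q<\infty .
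\end{equation}
Since $0<c\le1$, this proves \eqref{Fq}.

\emph{Step 3.} It suffices to prove \eqref{morrey} for $r<1/8$. Let $\zeta$ be a cut-off function equal to $1$ in $B_{1/8}(y)$ and supported in $B_{1/4}(y)\subset B_{3/4}$. Let $X=\zeta\,X_r(\cdot-y)$, with $X_r$ as in \eqref{Xr}. By \eqref{stress},
$$
\int m\dv_TX\,dx=\int P\dv X\,dx .
$$
By \eqref{Xr}, the left-hand side is at least $(n-1)r^{1-n}\int_{B_r(y)}m\,dx-C\A$. Since $|\dv X|\le C|x-y|^{1-n}$, H\"older's inequality and \eqref{Pq} with $q=2n$ bound the right-hand side by $C\A$. We conclude by recalling that $w\le m+1$.
\end{proof}

\section{Entire solutions. Proof of Theorem~\ref{T:liou}}\label{sec:entire}

The main point is to bound the energy $\int m\,dx$ of a nonnegative stable solution by the square of its infimum. Since no gradient bound is available, the equation is not uniformly elliptic. We start with a fact about supersolutions.

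\begin{lemma}\label{L:super}
Let $u\in C^2(B_{32})$ satisfy $u\ge0$ and $\dv(c\nabla u)\le0$. Let $\tau=\inf_{B_1}u$. Then
$$
\int_{B_6}s\,dx+\big|B_6\cap\{u>1\}\big|\le C\tau .
$$
\end{lemma}

\begin{proof}
For $x\in B_{30}$ consider the Lipschitz envelope
$$
v(x)=\min\Big\{1,\ \min_{|y|\le1}\big(u(x+y)+|y|\big)\Big\}.
$$
Since $u\ge0$, we also have $v(x)=\min\{1,\inf_{z\in B_{32}}(u(z)+|x-z|)\}$. Thus $0\le v\le u$ and $|\nabla v|\le1$.

Constants and the functions $u(\cdot+y)+|y|$ are supersolutions of the minimal surface equation. By monotonicity of the map $p\mapsto p/\sqrt{1+|p|^2}$, the minimum of finitely many of them is a weak supersolution. The function $v$ is a uniform limit of such minima. These are uniformly semiconcave, and so their gradients converge a.e. It follows that $\dv(a\nabla v)\le0$ weakly in $B_{30}$, where $a=(1+|\nabla v|^2)^{-1/2}\in[1/2,1]$.

Let $\bar v=v+\delta$ with $\delta>0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\|\bar v\|_{L^{1+1/n}(B_{14})}\le C\inf_{B_7}\bar v\le C(\tau+\delta)$. Testing with $\bar v^{-1/n}\zeta^2$, where $\zeta$ is a cut-off function, we get $\int_{B_6}|\nabla v|^2\bar v^{-1-1/n}dx\le C\int_{B_{14}}\bar v^{1-1/n}dx$. Using the Cauchy--Schwarz inequality and letting $\delta\downarrow0$, we obtain
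$$
\int_{B_6}(v+|\nabla v|)\,dx\le C\tau .
$$

Now let $v$ be differentiable at $x$. There are three possibilities. If $v(x)=1$, then $v(x)+|\nabla v(x)|\ge1$. If $v(x)=u(x)<1$, then $\nabla v(x)=\nabla u(x)$. Otherwise the minimum defining $v(x)$ is attained at some $y\ne0$; then $v$ decreases at unit rate from $x$ towards $x+y$, and $|\nabla v(x)|=1$. In all cases, both $s$ and $\mathbf 1_{\{u>1\}}$ are at most $v+|\nabla v|$ at $x$.
\end{proof}

\begin{proposition}\label{P:energy}
There exists $\tau_0=\tau_0(n)\in(0,1)$ such that the following holds. Let $f\ge0$, let $u\ge0$ be a stable solution of \eqref{eq} in $B_{32}$, and assume that $\tau=\inf_{B_1}u\le\tau_0$. Then
$$
\int_{B_2}m\,dx\le C\tau^2 .
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{L:super} we may assume $\tau>0$. Let $\zeta$ be a cut-off function equal to $1$ in $B_5$ and supported in $B_6$. By the equation and Lemma~\ref{L:super}, $\int f(u)\zeta\,dx\le\int s|\nabla\zeta|\,dx\le C\tau$. Given $t_1<t_2$, we test \eqref{eq} with $\zeta\min\{t_2-t_1,(u-t_1)_+\}$ and use $f\ge0$ to get
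\begin{equation}\label{flux1}
\int_{B_5\cap\{t_1<u<t_2\}}m\,dx\le C\tau\,(t_2-t_1).
\end{equation}
By the coarea formula,
\begin{equation}\label{flux2}
\int_{B_5\cap\{u=t\}}s\,d\sigma\le C\tau\qquad\text{for a.e. }t .
\end{equation}

If $u(x_0)=2$ for some $x_0\in B_4$, then Proposition~\ref{P:density}, \eqref{flux1}, and Lemma~\ref{L:super} give
$$
\varepsilon_0\le\int_{B_5\cap\{1<u<3\}}(m+1)\,dx\le C\tau .
$$
This is false if $\tau_0$ is small. Since $\inf_{B_1}u<2$, we deduce that $u<2$ in $B_4$. Setting $E(r)=\int_{B_r}m\,dx$, \eqref{flux1} yields $E(4)\le C\tau$.

To improve this to $\tau^2$, let $2\le r<r'\le4$. Let $\phi$ be a cut-off function equal to $1$ in $B_r$ and supported in $B_{r'}$, with $|\nabla\phi|\le2/(r'-r)$. Theorem~\ref{T:sob}~$(a)$ with $\psi=s\phi^2$, \eqref{flux2}, and \eqref{Ibound} give
$$
\int_{B_r}m\,s^{\frac1{n-1}}\,dx\le\frac{C\tau^{\frac1{n-1}}}{r'-r}\,E(r').
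$$
Let $\Lambda>0$. If $\Lambda\tau\le1/2$, then $m=s^2/c\le2\Lambda\tau s$ on $\{s\le\Lambda\tau\}$. Using Lemma~\ref{L:super} on this set and the last inequality on its complement, we obtain
$$
E(r)\le C\Lambda\tau^2+\frac{C\Lambda^{-\frac1{n-1}}}{r'-r}\,E(r').
$$
This is also true if $\Lambda\tau>1/2$, because $E(4)\le C\tau$. Choosing $\Lambda$ to be a large multiple of $(r'-r)^{1-n}$, we arrive at
$$
E(r)\le\tfrac12E(r')+C(r'-r)^{1-n}\tau^2 .
$$
The standard iteration lemma \cite[Lemma 6.1]{Gi} gives $E(2)\le C\tau^2$.
\end{proof}

The last ingredient is the test function $(x\cdot\nabla u)\eta$ of \cite{CFRS}; compare also \cite{X1}. The additional term produced by the mean curvature operator has a favorable sign.

\begin{lemma}\label{L:dil}
Let $u$ be a stable solution of \eqref{eq} in $\R^n$ and $\alpha=\min\{\frac{n-2}2,1+\sqrt{n-1}\}$. Then
$$
\int_{B_\rho}ms^2\,dx\le C\Big(\frac\rho R\Big)^{2\alpha}\int_{B_{2R}}m\,dx\qquad\text{for all }0<\rho<R .
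$$
\end{lemma}

\begin{proof}
Let $z=x\cdot\nabla u$. From $Q(u_k,x_k\xi)=0$ we get $Q(z,\xi)=\int(c+c^3)\nabla u\cdot\nabla\xi\,dx$. Let $\eta$ be a radial Lipschitz function with compact support. Write $\dot\eta=-x\cdot\nabla\eta$ and $\vartheta=(x\cdot\nu)^2/|x|^2\in[0,1]$. By stability,
$$
0\le Q(z\eta,z\eta)=Q(z,z\eta^2)+\int cz^2|\nabla\eta|_*^2\,dx .
$$
We have $(c+c^3)w^2=m(2-s^2)$ and $(c+c^3)\nabla u\cdot\nabla z=m(2-s^2)+x\cdot\nabla m$. Integrating the last term by parts, we find
$$
Q(z,z\eta^2)=\int m\big\{(2-s^2-n)\eta^2+2\eta\dot\eta-2(2-s^2)\vartheta\eta\dot\eta\big\}\,dx .
$$
Moreover, $cz^2|\nabla\eta|_*^2=m\vartheta(1-s^2\vartheta)\dot\eta^2$. Altogether,
$$
\int m\big\{(n-2)\eta^2-2\eta\dot\eta+(4\eta\dot\eta-\dot\eta^2)\vartheta+s^2(\eta-\vartheta\dot\eta)^2\big\}\,dx\le0 .
$$

Take $\eta=\min\{1,(\rho/|x|)^\alpha\}\,\zeta(x/R)$, where $\zeta$ is radial, equal to $1$ in $B_1$, and supported in $B_2$. In $B_\rho$ the expression in braces is at least $s^2$. In $B_R\setminus B_\rho$ we have $\dot\eta=\alpha\eta$, and the expression is at least
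$$
\eta^2\big\{(1-\vartheta)(n-2-2\alpha)+\vartheta\big(n-1-(\alpha-1)^2\big)\big\}\ge0 .
$$
In $B_{2R}\setminus B_R$ its absolute value is at most $C(\rho/R)^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:liou}]
Let $\tau(R)=\inf_{B_R}u-\inf_{B_{32R}}u$. If $\tau(R)\le\tau_0R$, we can apply Proposition~\ref{P:energy} to $(u(Rx)-\inf_{B_{32R}}u)/R$. It gives $\int_{B_{2R}}m\,dx\le C\tau(R)^2R^{n-2}$. By Lemma~\ref{L:dil},
\begin{equation}\label{final}
\int_{B_\rho}ms^2\,dx\le C\rho^{2\alpha}\,\tau(R)^2R^{n-2-2\alpha}\qquad\text{for }0<\rho<R .
\end{equation}

In case $(a)$ we have $2\alpha=n-2$. The hypothesis implies
$$
\sum_{j=0}^{J-1}\tau(32^j)=\inf_{B_1}u-\inf_{B_{32^J}}u=o(J)\qquad\text{as }J\to\infty .
$$
Hence $\tau(R)\to0$ along a sequence $R\to\infty$.

In case $(b)$ we have $n-2-2\alpha=2\gamma_n$. Take $|x_j|\to\infty$ with $|x_j|^{\gamma_n}u(x_j)\to0$, and $R_j=2|x_j|$. Since $u\ge0$, we have $\tau(R_j)\le u(x_j)$, and thus $R_j^{\gamma_n}\tau(R_j)\to0$.

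In both cases, \eqref{final} shows that $\nabla u\equiv0$ in every ball $B_\rho$.

It remains to construct the examples. Let $n\ge10$, $\omega=1+\gamma_n/2\ge1$, and $r=|x|$. For a small $\delta>0$, let $u$ be the radial function with
$$
u_r=-\frac s{\sqrt{1-s^2}},\qquad s=\delta r(1+r^2)^{-\omega}.
$$
When $n\ge11$ we normalize $u(\infty)=0$. Then $u$ has the stated behavior at infinity, and
$$
-\dv(c\nabla u)=s_r+\frac{n-1}r\,s=\delta\,\frac{n+(n-2\omega)r^2}{(1+r^2)^{\omega+1}}>0 .
$$
Since $u$ is a smooth function of $r^2$ with negative derivative, this quantity equals $f(u)$ for a function $f$ which is smooth on the range of $u$. Differentiating in $r$, and using $2\omega(n-2\omega)=(n-2)^2/4$, we get
$$
0\le r^2f'(u)=2\omega c\,\frac{(n+2)r^2+(n-2\omega)r^4}{(1+r^2)^2}\le\frac{(n-2)^2}4-\frac{2\omega(n-4\omega-2)}{1+r^2},
$$
where $n-4\omega-2=2\sqrt{n-1}-2>0$. In particular $f(u)$ and $f'(u)$ tend to $0$ as $r\to\infty$, and $f$ extends to a nonnegative function in $C^1(\R)$.

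To check stability, let $g=c^3$. Then $c|\nabla\xi|_*^2\ge g\,\xi_r^2$ and $|1-g|+r|g_r|\le C\delta^2/(1+r^2)$. Expanding $\int g\big(\xi_r+\frac{n-2}{2r}\xi\big)^2dx\ge0$ and integrating by parts, we obtain
$$
\int g\,\xi_r^2\,dx\ge\int\Big\{\frac{(n-2)^2}4\,g+\frac{n-2}2\,rg_r\Big\}\frac{\xi^2}{r^2}\,dx\ge\int f'(u)\xi^2\,dx,
$$
provided that $\delta$ is small enough.
\end{proof}

\end{document}
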